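\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exmp}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\dem}{\noindent\textbf{Proof:} }
\newcommand{\find}{\hfill$\blacksquare$\medskip}
\newcommand{\ot}{\otimes}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\tilde{\varepsilon}}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\jb}{\overline{\jmath}}
\newcommand{\sm}[1]{\underline{#1\# H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

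\begin{document}

\title{Partially cleft extensions over arbitrary Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 16S40, 16S35, 16T15}
\keywords{Partial Hopf actions, cleft extensions, Hopf algebroids, Galois extensions}

\begin{abstract}
Batista, Mortari and Teixeira showed that partially cleft extensions of certain commutative algebras by a cocommutative Hopf algebra are cleft over a Hopf algebroid. We remove all the hypotheses on both algebras and prove the converse. To every Hopf algebra $H$ over a field we attach one Hopf algebroid, with commutative base, whose cleft extensions are exactly the partially cleft $H$-extensions. We also characterize these extensions by a Galois condition and a normal basis. When the antipode is bijective, we determine all Galois extensions and all cleft extensions by the Hopf algebroid $H_{par}$; the latter form a class which is strictly larger in general. Finally, we identify partial Sweedler cohomology, in all degrees, with the cohomology of a Hopf algebroid.
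\end{abstract}

\maketitle

\section{Introduction}

Cleft extensions are the Hopf algebraic counterpart of trivial principal bundles. By the work of Yukio Doi and Mitsuhiro Takeuchi \cite{DT} and of Robert Blattner and Susan Montgomery \cite{BM}, they are the crossed products with an invertible cocycle, and also the Galois extensions with a normal basis. For a cocommutative Hopf algebra acting on a commutative algebra, they are classified by the second cohomology group of Moss Sweedler \cite{Swe}.

A parallel theory has grown around partial actions. Twisted partial actions of groups on rings were studied in \cite{DES} and their cohomology in \cite{DK}. Stefaan Caenepeel and Kris Janssen defined partial actions of Hopf algebras \cite{CJ}. Then Alves, Batista, Dokuchaev and Paques introduced partially cleft extensions, for any Hopf algebra $H$ and any algebra $A$ of coinvariants, and identified them with the crossed products by symmetric twisted partial actions \cite{ABDP1}. Hopf algebroids entered the subject through the algebra $H_{par}$, which governs partial representations \cite{ABV}, and through partial smash products of commutative algebras by cocommutative Hopf algebras \cite{BV}.

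The two notions of cleftness were connected by Batista, Mortari and Teixeira. Given a cocommutative $H$ acting partially on a commutative $A$, they consider the subalgebra $E(A)$ generated by the elements $h\cdot 1_A$ and an auxiliary commutative and cocommutative Hopf algebra $\widetilde A$ over $E(A)$. Their main result \cite[Theorem 6.6]{BMT} states that each partial crossed product of $\widetilde A$ by $H$ is cleft, in the sense of Gabriella B\"ohm and Tomasz Brzezi\'nski \cite{BB}, over the Hopf algebroid $\sm{E(A)}$. Since then, cleft extensions of Hopf algebroids have been developed further by Han and Schauenburg \cite{HS1,HS2}, and $H_{par}$ has been computed for new families of Hopf algebras, for instance in \cite{FHN}. To our knowledge, however, the comparison in \cite{BMT} has neither been extended beyond the cocommutative case nor given a converse.

The purpose of this paper is to do both. Our main result, Theorem \ref{main}, says that for \emph{every} Hopf algebra $H$ there is a Hopf algebroid $\cH_H$, depending only on $H$, such that an $H$-extension $A\subset B$ is partially cleft \emph{if and only if} it comes from an $\cH_H$-cleft extension. The algebra $A$ is arbitrary, the antipode need not be bijective, and the coaction of $\cH_H$ is unique. The same theorem gives a partial version of the criterion of Doi and Takeuchi. For group algebras, the closest result to that criterion is the description of unital partial crossed products among epsilon-strongly graded rings in \cite{NOP}.

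The paper proceeds as follows. Section 2 collects the definitions and the results that we quote. In Section 3 we observe that the centrality axiom of \cite{ABDP1} forces the map $h\mapsto h\cdot 1_A$ to factor through the cocenter of $H$. This replaces cocommutativity, and it allows us to construct $\cH_H$. Section 4 describes the comodule algebras of $\cH_H$ and of $H_{par}$ in terms of $H$. For a bijective antipode, the $H_{par}$-Galois extensions turn out to be the $H$-extensions whose canonical map is an isomorphism onto a direct summand of the coring $B\ot H$ (Theorem \ref{galois}). Section 5 contains the main theorem, together with a version free of centrality conditions, which determines all $H_{par}$-cleft extensions (Theorem \ref{hparcleft}).

In Section 6 we find, over an algebraically closed field, exactly which Hopf algebras have partially cleft extensions that are not cleft. We also give a partially cleft extension which cannot be cut out of a cleft one by a central idempotent of the coinvariants. Section 7 confirms the suggestion made in \cite[Section 7]{BMT} that partial cohomology is a cohomology of Hopf algebroids, and Section 8 indicates what remains open.

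\section{Mathematical preliminaries}

Throughout, $k$ is a field, algebras are unital, and $H$ is a Hopf algebra with multiplication $\mu$, counit $\epsilon$ and antipode $S$. We write $\Delta(h)=h_1\ot h_2$, and $\rho(b)=b_0\ot b_1$ for right $H$-coactions. The letters $h,l,m$ denote elements of $H$, and $*$ denotes convolution.

\subsection{Partial actions and partially cleft extensions}

A \emph{partial action} \cite{CJ} of $H$ on an algebra $A$ is a linear map $h\ot a\mapsto h\cdot a$ such that
\begin{equation}\label{pa}
1_H\cdot a=a,\qquad h\cdot(ab)=(h_1\cdot a)(h_2\cdot b),\qquad h\cdot(l\cdot a)=(h_1\cdot 1)(h_2l\cdot a).
\end{equation}
It is \emph{symmetric} if also $h\cdot(l\cdot a)=(h_1l\cdot a)(h_2\cdot 1)$. The \emph{partial smash product} $\sm{A}$ is the span of the elements $a\#h=a(h_1\cdot 1)\ot h_2$ in $A\ot H$, with product $(a\#h)(b\#l)=a(h_1\cdot b)\#h_2l$.

An \emph{$H$-extension} $A\subset B$ is a right $H$-comodule algebra $B$ with $A=B^{coH}$. An example is $A\subset\sm{A}$, with coaction $\id\ot\Delta$. For any $H$-extension, $B\ot H$ is a $B$-coring with
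\[
b(c\ot h)d=bcd_0\ot hd_1,\qquad \Delta(c\ot h)=(c\ot h_1)\ot_B(1\ot h_2)
\]
and counit $\id\ot\epsilon$. Its right comodules are the relative Hopf modules \cite{BW}. The canonical map $\can:B\ot_AB\to B\ot H$, $b\ot c\mapsto bc_0\ot c_1$, is $B$-bilinear.

Call a pair of linear maps $\gamma,\gb:H\to B$ \emph{colinear} if
\[
\rho(\gamma(h))=\gamma(h_1)\ot h_2,\qquad \rho(\gb(h))=\gb(h_2)\ot S(h_1).
\]
We always put $e=\gamma*\gb$ and $f=\gb*\gamma$, and write their arguments as subscripts. For a colinear pair, applying $\rho$ gives
\begin{equation}\label{colin}
b_0\gb(b_1)\in A,\qquad e_h\in A,\qquad \rho(f_h)=f_{h_2}\ot S(h_1)h_3 .
\end{equation}

\begin{defi}\label{pc}\cite[Section 5]{ABDP1}
An $H$-extension $A\subset B$ is \emph{partially cleft} if it has a pair $(\gamma,\gb)$ with the following properties, for all $b\in B$ and $h,l\in H$:
\begin{enumerate}[(i)]
\item $\gamma(1)=1$;
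\item the pair is colinear;
\item $e\circ\mu$ is central in $\Hom_k(H\ot H,A)$, and $f_h$ commutes with $A$;
\item $b_0f_{b_1}=b$;
\item $\gamma(h)e_l=e_{h_1l}\gamma(h_2)$;
\item $\gb(l)f_h=f_{hl_1}\gb(l_2)$;
\item $\gamma(hl_1)f_{l_2}=e_{h_1}\gamma(h_2l)$.
\end{enumerate}
\end{defi}

In \cite{BMT}, the convolution algebra in (iii) is printed with $B$ in place of $A$. That requirement is stronger, so the extensions satisfying it are included here. By \cite[Section 5]{ABDP1}, the partially cleft extensions are, up to isomorphism, the crossed products $\underline{A\#_\omega H}$ by symmetric twisted partial actions. For these, $\gamma(h)=1\#h$ and $e_h=h\cdot 1_A$.

\subsection{Hopf algebroids and their cleft extensions}

We follow \cite{BB}, and use the source maps to regard the base algebras $L$ and $R$ of a Hopf algebroid $\cH$ as subalgebras. Thus $L$ commutes with $R$, and the target maps are anti-isomorphisms $t_L:L\to R$ and $t_R:R\to L$. The algebra $\cH$ is an $L$-coring $(\Delta_L,\pi_L)$ and an $R$-coring $(\Delta_R,\pi_R)$ for the bimodule structures
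\[
u\cdot x\cdot u'=u\,t_L(u')\,x,\qquad r\cdot x\cdot r'=x\,r'\,t_R(r)\qquad(u,u'\in L,\ r,r'\in R).
\]
With $\Delta_L(x)=x_{(1)}\ot_Lx_{(2)}$ and $\Delta_R(x)=x^{(1)}\ot_Rx^{(2)}$, the other axioms are these.
\begin{enumerate}
\item[(HA1)] $x_{(1)}t_L(u)\ot x_{(2)}=x_{(1)}\ot x_{(2)}u$ and $rx^{(1)}\ot x^{(2)}=x^{(1)}\ot t_R(r)x^{(2)}$. Both coproducts are unital and multiplicative.
\item[(HA2)] Both counits are unital, $\pi_L(xy)=\pi_L(x\pi_L(y))=\pi_L(x\,t_L\pi_L(y))$, and $\pi_R(xy)=\pi_R(\pi_R(x)y)=\pi_R(t_R\pi_R(x)\,y)$.
\item[(HA3)] $(\Delta_L\ot\id)\Delta_R=(\id\ot\Delta_R)\Delta_L$ and $(\Delta_R\ot\id)\Delta_L=(\id\ot\Delta_L)\Delta_R$.
\item[(HA4)] There is a linear map $\cS:\cH\to\cH$ with $\cS(t_L(u)xt_R(r))=r\cS(x)u$, $\cS(x_{(1)})x_{(2)}=\pi_R(x)$ and $x^{(1)}\cS(x^{(2)})=\pi_L(x)$.
\end{enumerate}

Suppose that these two corings are flat as left modules over their bases, as will be the case below. Then forgetting the coaction of the $L$-coring is a strict monoidal isomorphism from right $\cH$-comodules to right comodules of the $R$-coring \cite[Section 2.4]{BB}. So a right \emph{$\cH$-comodule algebra} is an algebra $B$ with an algebra map $\eta_R:R\to B$ and a coaction $\rho_R(b)=b^{[0]}\ot_Rb^{[1]}$ on the right $R$-module $B$, such that
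\begin{equation}\label{leftact}
\eta_R(r)b=b^{[0]}\eta_R(\pi_R(rb^{[1]})),
\end{equation}
$\rho_R(1)=1\ot1$ and $\rho_R(bc)=b^{[0]}c^{[0]}\ot b^{[1]}c^{[1]}$. The right hand side of (\ref{leftact}) defines a left $R$-action on any comodule \cite[Section 2.3]{BB}. By (\ref{leftact}), the subalgebra $A$ of coinvariants commutes with $\eta_R(R)$. The extension is \emph{$\cH$-Galois} if the map $B\ot_AB\to B\ot_R\cH$, $b\ot c\mapsto bc^{[0]}\ot c^{[1]}$, is bijective.

\begin{defi}\label{bbcleft}\cite[Section 3]{BB}
The extension $A\subset B$ is \emph{$\cH$-cleft} if there are an algebra map $\eta_L:L\to A$, an $\cH$-colinear map $j:\cH\to B$ and a linear map $\jb:\cH\to B$ such that
\begin{align*}
j(uxr)&=\eta_L(u)j(x)\eta_R(r), & \jb(t_L(u)xt_R(r))&=\eta_R(r)\jb(x)\eta_L(u),\\
j(x^{(1)})\jb(x^{(2)})&=\eta_L(\pi_L(x)), & \jb(x_{(1)})j(x_{(2)})&=\eta_R(\pi_R(x)).
\end{align*}
\end{defi}

\subsection{The Hopf algebroid $H_{par}$}

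The algebra $H_{par}$ is generated by symbols $[h]$, linear in $h$, subject to $[1]=1$ and
\begin{equation}\label{pr}
\begin{aligned}
{}[h][l_1][S(l_2)]&=[hl_1][S(l_2)], &\quad [h_1][S(h_2)][l]&=[h_1][S(h_2)l],\\
[h][S(l_1)][l_2]&=[hS(l_1)][l_2], &\quad [S(h_1)][h_2][l]&=[S(h_1)][h_2l].
\end{aligned}
\end{equation}
Put $\ve_h=[h_1][S(h_2)]$ and $\te_h=[S(h_1)][h_2]$. Let $A_{par}(H)$ be the subalgebra generated by the $\ve_h$.

\begin{thm}\label{abv}\cite[Theorems 4.8, 4.10 and Section 4.4]{ABV}
Suppose that $S$ is bijective.
\begin{enumerate}
\item $H_{par}$ is a Hopf algebroid with $L=A_{par}(H)$ and with $R$ generated by the $\te_h$. Both coproducts send $[h]$ to $[h_1]\ot[h_2]$, and $\cS$ is the anti-automorphism $[h]\mapsto[S(h)]$.
\item The formula $h\cdot u=[h_1]u[S(h_2)]$ defines a partial action on $A_{par}(H)$.
\item Besides linearity in $h$, the defining relations of $A_{par}(H)$ are
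\begin{equation}\label{Lrel}
\ve_{1_H}=1,\qquad \ve_{h_1}\ve_{h_2}=\ve_h,\qquad \ve_{h_1}\ve_{h_2l}=\ve_{h_1l}\ve_{h_2}.
\end{equation}
\end{enumerate}
\end{thm}

Since $\cS(\ve_h)=\te_{S(h)}$, the defining relations of $R$ are then
\begin{equation}\label{Rrel}
\te_{1_H}=1,\qquad \te_{h_1}\te_{h_2}=\te_h,\qquad \te_{hl_1}\te_{l_2}=\te_{l_1}\te_{hl_2}.
\end{equation}

\section{The Hopf algebroid of a cocentral partial action}

\subsection{The cocenter}

Let $J$ be the ideal of $H$ generated by all elements $\xi(h_2)h_1-\xi(h_1)h_2$ with $\xi\in H^*$, and let $q:H\to C=H/J$ be the projection. The quotient $C$ is the Hopf cocenter of $H$ \cite{And,CK}. The first part of the next lemma is known, and we include its short proof.

\begin{lemma}\label{cocenter}
\begin{enumerate}
\item $J$ is a Hopf ideal, $q(h_1)\ot h_2=q(h_2)\ot h_1$, the Hopf algebra $C$ is cocommutative, and $q\circ S^2=q$.
\item For a linear map $e:H\to A$ into an algebra, $e\circ\mu$ is central in $\Hom_k(H\ot H,A)$ if and only if $e(H)\subseteq Z(A)$ and $e(J)=0$.
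\end{enumerate}
\end{lemma}

\dem (1) A multiplicative or antimultiplicative linear map $\varphi$ on $H$ kills $J$ exactly when $\varphi(h_1)\ot h_2=\varphi(h_2)\ot h_1$. This identity holds for $\epsilon$ and $q$, and hence for $(q\ot q)\Delta$. For $q$, it says that $h\mapsto q(h)\ot1$ commutes with $h\mapsto1\ot h$ under convolution. The same is then true of the convolution inverse $q\circ S$. So $J$ is a Hopf ideal. The quotient is cocommutative, and therefore its antipode is involutive.

(2) Sufficiency follows from (1). Conversely, commutation with the maps $h\ot l\mapsto\epsilon(hl)a$ gives $e(H)\subseteq Z(A)$. Commutation with the maps $\xi\ot\epsilon$ gives $e_{h_1l}\ot h_2=e_{h_2l}\ot h_1$. Using this twice,
\begin{align*}
e_{mh_1l}\ot h_2&=e_{m_3h_1l}\ot S(m_1)m_2h_2=e_{m_2h_1l}\ot S(m_1)m_3h_2\\
&=e_{m_3h_2l}\ot S(m_1)m_2h_1=e_{mh_2l}\ot h_1 .
\end{align*}
Hence $e(J)=0$. \find

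We shall apply part (1) in the following form.
\begin{quote}
$(\star)$ If a Sweedler component of $h$ enters an expression only through its image under $q$, it may be moved to any position among the components of $h$, and $S^2$ may be deleted from it.
\end{quote}

\begin{defi}
A \emph{cocentral base} for $H$ is a commutative algebra $E$ with a partial action of $H$, such that $J\cdot E=0$ and $E$ is generated by the elements $\ve_h=h\cdot1_E$.
\end{defi}

\begin{exmp}
If $H$ is cocommutative, then $J=0$. So $E(A)$ is a cocentral base for each commutative partial $H$-module algebra $A$.
\end{exmp}

\begin{exmp}\label{univ}
For arbitrary $H$, let $E_H=A_{par}(C)$, with $H$ acting through $q$. For $c,d\in C$, we have $\ve_{c_1}\ve_{c_2d}=\ve_{c_2d}\ve_{c_1}$ by (\ref{Lrel}) and cocommutativity. The tensors $c_1\ot c_2d$ span $C\ot C$, so $E_H$ is commutative, and it is a cocentral base. By (\ref{Lrel}), algebra maps from $E_H$ to a commutative algebra $Z$ correspond, via $\ve_h\mapsto e_h$, to linear maps $e:H\to Z$ with $e(J)=0$, $e_{1_H}=1$ and $e*e=e$.
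\end{exmp}

\subsection{The Hopf algebroid structure of the partial smash product}

In $\sm{E}$ we write $r$ for $r\#1$ and $[h]$ for $1\#h$, so that $r\#h=r[h]$. For cocommutative $H$, the following result is contained in \cite[Theorem 3.5]{BV}.

\begin{thm}\label{algebroid}
Let $H$ be any Hopf algebra and $E$ a cocentral base. Then $\sm{E}$ is a Hopf algebroid with $L=R=E$, $t_L=t_R=\id$ and
\begin{gather*}
\Delta_L(r[h])=r[h_1]\ot_L[h_2],\qquad \Delta_R(r[h])=r[h_1]\ot_R[h_2],\\
\pi_L(r[h])=r\ve_h,\qquad \pi_R(r[h])=S(h)\cdot r,\qquad \cS(r[h])=[S(h)]r .
\end{gather*}
\end{thm}

\dem The two tensor products differ: $rx\ot_Ly=x\ot_Lry$, whereas $xr\ot_Ry=x\ot_Ryr$. Rule $(\star)$ applies to every component which acts on $E$, and we use it freely. From the definition of the product,
\begin{equation}\label{leftrel}
[h]r=(h_1\cdot r)[h_2],\qquad [h][l]=\ve_{h_1}[h_2l],\qquad \ve_{h_1}[h_2]=[h].
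\end{equation}
From (\ref{pa}),
\begin{equation}\label{cancel}
h_1\cdot(S(h_2)\cdot r)=\ve_hr,\qquad S(h_1)\cdot(h_2\cdot r)=\ve_{S(h)}r .
\end{equation}
Moving elements of $E$ to the left by (\ref{leftrel}), and simplifying by (\ref{pa}) and (\ref{cancel}), we get
\begin{equation}\label{rightrel}
[h_1](S(h_2)\cdot r)=r[h],\qquad [hl_1]\ve_{S(l_2)}=[h][l],\qquad [h_1]\ve_{S(h_2)}=[h].
\end{equation}

A formula in $r[h]$ is well defined provided that it is unchanged when $r\ot h$ is replaced by $r\ve_{h_1}\ot h_2$. This is clear for $\Delta_L$, $\Delta_R$ and $\pi_L$. For $\pi_R$, we have $S(h_2)\cdot(r\ve_{h_1})=(S(h_1)\cdot r)\ve_{S(h_2)}=S(h)\cdot r$ by (\ref{cancel}). For $\cS$, we have $[S(h_2)]\ve_{h_1}=[S(h)]$ by (\ref{rightrel}). The same identities give
\begin{equation}\label{rightform}
\Delta_R([h]r)=[h_1]\ot_R[h_2]r,\qquad \pi_R([h]r)=\ve_{S(h)}r,\qquad \cS([h]r)=r[S(h)].
\end{equation}
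Thus $\Delta_L,\pi_L$ commute with left multiplication by $E$, and $\Delta_R,\pi_R$ with right multiplication. Coassociativity comes from $H$. The counit axioms are the last identities of (\ref{leftrel}) and (\ref{rightrel}), combined with $(\star)$.

The first conditions in (HA1) hold because
\begin{align*}
[h_1]r\ot_L[h_2]&=[h_1]\ot_L(h_2\cdot r)[h_3]=[h_1]\ot_L[h_2]r,\\
r[h_1]\ot_R[h_2]&=[h_1]\ot_R[h_2](S(h_3)\cdot r)=[h_1]\ot_Rr[h_2].
\end{align*}
For $x=r[h]$ and $y=s[l]$ we have $xy=r(h_1\cdot s)[h_2l]$, and
\begin{align*}
\Delta_L(x)\Delta_L(y)&=r(h_1\cdot s)[h_2l_1]\ot_L\ve_{h_3}[h_4l_2]=r(h_1\cdot s)[h_2l_1]\ot_L[h_3l_2]=\Delta_L(xy),\\
\pi_L(x\pi_L(y))&=r\,(h\cdot(s\ve_l))=r(h_1\cdot s)\ve_{h_2l}=\pi_L(xy).
\end{align*}
For $x=[h]r$ and $y=[l]s$ we have $xy=[hl_1](S(l_2)\cdot r)s$, and
\begin{align*}
\Delta_R(x)\Delta_R(y)&=[h_1l_1]\ve_{S(l_2)}\ot_R[h_2l_3](S(l_4)\cdot r)s=\Delta_R(xy),\\
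\pi_R(\pi_R(x)y)&=(S(l)\cdot(\ve_{S(h)}r))s=\ve_{S(hl_1)}(S(l_2)\cdot r)s=\pi_R(xy).
\end{align*}
All four maps are unital, so (HA1) and (HA2) hold. Each composite in (HA3) sends $r[h]$ to $r[h_1]\ot[h_2]\ot[h_3]$. Finally, $\cS(rxs)=s\cS(x)r$ by the definition of $\cS$ and (\ref{rightform}), and
\[
[S(h_1)]r[h_2]=(S(h_2)\cdot r)[S(h_1)h_3]=S(h)\cdot r,\qquad r[h_1][S(h_2)]=r\ve_h .
\]
This proves (HA4). \find

We denote by $\cH_H=\sm{E_H}$ the Hopf algebroid obtained from Example \ref{univ}.

\section{Comodule algebras and Galois extensions}

In this section and the next, $\cH$ stands for either of the following Hopf algebroids:
\begin{itemize}
\item[-] $\sm{E}$, where $H$ is arbitrary and $E$ is a cocentral base;
\item[-] $H_{par}$, where $S$ is bijective.
\end{itemize}
In both cases $L$ is generated by the elements $\ve_h=[h_1][S(h_2)]=\pi_L([h])$, and $R$ by the elements $\te_h=[S(h_1)][h_2]=\pi_R([h])$. In the first case $\te_h=\ve_{S(h)}$.

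\begin{lemma}\label{common}
\begin{enumerate}
\item We have $\cH=L[H]=[H]R$, and
\begin{gather}
[h][l]=\ve_{h_1}[h_2l]=[hl_1]\te_{l_2}=t_L(\ve_{h_2})[h_1l]=[hl_2]t_R(\te_{l_1}),\label{four}\\
[h]\ve_l=\ve_{h_1l}[h_2],\qquad \te_h[l]=[l_1]\te_{hl_2}.\label{comm}
\end{gather}
\item $\cH$ is an $H$-comodule algebra with $\rho([h])=[h_1]\ot h_2$. The elements of $L$ are coinvariant, $\rho(R)\subseteq R\ot H$, and both coproducts are given by $x\mapsto x_0\ot[x_1]$.
\item For $x\in\cH$ we have $x=\pi_L(x_0)[x_1]=x_0\te_{x_1}=[x_1]t_R(\pi_R(x_0))$. Both corings are projective as left modules over their bases.
\end{enumerate}
\end{lemma}

\dem (1) For $\sm{E}$, the identities follow from (\ref{leftrel}), (\ref{rightrel}) and $(\star)$. For $H_{par}$, the relations (\ref{pr}) give $[h_1][S(h_2)][h_3l]=[h][l]=[hl_1][S(l_2)][l_3]$, which is the first half of (\ref{four}). They also give
\begin{equation}\label{anti}
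[S(h_1l)]\ve_{h_2}=[S(l)][S(h)]=\te_{l_1}[S(hl_2)].
\end{equation}
By (HA4), this is the image of the second half under the bijection $\cS$. Next, $[h]\ve_l=[hl_1][S(l_2)]$ and $\te_h[l]=[S(h_1)][h_2l]$, and applying (\ref{four}) to these products yields (\ref{comm}). In both cases, the identities show that $L[H]$ and $[H]R$ are subalgebras containing the generators.

(2) For $\sm{E}$ the coaction is $\id\ot\Delta$. For $H_{par}$, the elements $[h_1]\ot h_2$ satisfy (\ref{pr}). Indeed, the products which replace $\ve_h$ and $\te_h$ are $\ve_h\ot1$ and $\te_{h_2}\ot S(h_1)h_3$, and each relation reduces to the same relation in the first tensor factor. These two expressions also prove the claims about $L$ and $R$. Both coproducts send $u[h]$ to $u[h_1]\ot[h_2]$, which proves the last claim.

(3) The formulas are counit axioms. They show that the left linear maps $x\mapsto\pi_L(x_0)\ot x_1$ and $x\mapsto\pi_R(x_0)\ot x_1$ are split injections into the free modules $L\ot H$ and $R\ot H$. \find

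We now isolate the datum that lifts a coaction of $H$ to a coaction of $\cH$. For any linear map $f:H\to B$, put $p_f(b\ot h)=bf_{h_1}\ot h_2$.

\begin{defi}
A \emph{support map} of an $H$-comodule algebra $B$ is a linear map $f:H\to B$ such that
\begin{enumerate}
\item[(F1)] $f_{1_H}=1$ and $f*f=f$;
\item[(F2)] $\rho(f_h)=f_{h_2}\ot S(h_1)h_3$;
\item[(F3)] $f_hb=b_0f_{hb_1}$ for all $b\in B$.
\end{enumerate}
\end{defi}

Taking $h=1$ in (F3) gives $b_0f_{b_1}=b$.

\begin{lemma}\label{support}
The assignment $f\mapsto p_f$ is a bijection from support maps to the idempotent endomorphisms of the coring $B\ot H$, as a bicomodule over itself, which fix $1\ot1$. A support map is determined by $\im p_f$.
\end{lemma}

\dem If $p$ is a bicomodule endomorphism, then $\Delta p=(p\ot\id)\Delta$ forces $p=p_f$ with $f_h=(\id\ot\epsilon)p(1\ot h)$. Now let $f$ be any linear map. Then $p_f$ is left $B$-linear and right colinear. It is right $B$-linear if and only if $f_{h_1}b_0\ot h_2b_1=b_0f_{h_1b_1}\ot h_2b_2$, which is equivalent to (F3). It is then left colinear if and only if $f_{h_1}\ot h_2=(1\ot h_1)\rho(f_{h_2})$, which is equivalent to (F2). It is idempotent and fixes $1\ot1$ if and only if (F1) holds.

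For two support maps, (F2) and (F3) give $f_{h_1}f'_{h_2}=f'_{h_3}f_{h_1S(h_2)h_4}=f'_{h_1}f_{h_2}$. So $p_f$ and $p_{f'}$ commute, and commuting idempotents with the same image are equal. \find

\begin{thm}\label{dictionary}
Let $\eta_R:R\to B$ be an algebra map and put $f_h=\eta_R(\te_h)$. The formula
\[
\rho_R(b)=b_0\ot_R[b_1]
\]
gives a bijection from the $H$-comodule algebra structures on $B$ for which $f$ is a support map to the $\cH$-comodule algebra structures on $B$ with unit $\eta_R$. Corresponding coactions have the same coinvariants and the same right $R$-linear colinear maps. The extension is $\cH$-Galois if and only if $\can$ is injective with image $\im p_f$.
\end{thm}

\dem By Lemma \ref{common}, $R$ is an $H$-comodule algebra, so $R\ot H$ is an $R$-coring. Consider the split injection of left $R$-modules
\[
\theta:\cH\to R\ot H,\qquad \theta(x)=\pi_R(x_0)\ot x_1 .
\]
It is right $R$-linear, because $\pi_R(x_0r_0)\ot x_1r_1=\pi_R(x_0)r_0\ot x_1r_1$. It preserves counits, and
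\[
(\theta\ot\theta)\Delta_R(x)=\theta(x_0)\ot_R(\te_{x_1}\ot x_2)=\theta(x_0\te_{x_1})\ot_R(1\ot x_2)=\Delta\theta(x).
\]
So $\theta$ is a morphism of corings.

Let $M$ be a right $R$-module. By Lemma \ref{common}(3), the elements $v\ot[h]$ span $M\ot_R\cH$. Hence the injection $\theta_M:M\ot_R\cH\to M\ot H$ induced by $\theta$ has the same image as the idempotent $v\ot h\mapsto v\te_{h_1}\ot h_2$. The induced map $M\ot_R\cH\ot_R\cH\to M\ot H\ot H$ is also injective, since it equals $(\theta_M\ot\id)\circ\theta_{M\ot_R\cH}$. Therefore $\rho_R\mapsto\rho=\theta_M\rho_R$ identifies $\cH$-comodules with the relative Hopf modules over $R$ which satisfy $v_0\te_{v_1}=v$. The inverse is $\rho_R(v)=v_0\ot[v_1]$. As $\theta_M$ is injective and natural, and $\theta(1)=1\ot1$, morphisms and coinvariants are unchanged.

Now take $M=B$. Either kind of structure in the statement makes $B$ a relative Hopf module over $R$ with $\rho(1)=1\ot1$ and $b_0f_{b_1}=b$. For such a module $\eta_R$ is colinear, so (F1) and (F2) hold. We compare the remaining axioms. By (HA2) and (\ref{comm}),
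\[
\pi_R([h][l])=\pi_R(\te_h[l])=\te_{l_1}\te_{hl_2}.
\]
It suffices to impose (\ref{leftact}) for the generators $r=\te_h$, where it reads $f_hb=b_0f_{b_1}f_{hb_2}=b_0f_{hb_1}$. Thus (\ref{leftact}) is equivalent to (F3). When it holds,
\begin{align*}
\theta_B(b_0c_0\ot[b_1][c_1])&=b_0c_0f_{c_1}f_{b_1c_2}\ot b_2c_3=b_0c_0f_{b_1c_1}\ot b_2c_2\\
&=b_0f_{b_1}c_0\ot b_2c_1=b_0c_0\ot b_1c_1 .
\end{align*}
So $\rho_R$ is multiplicative if and only if $\rho$ is. Finally, $\can$ is the canonical map of $\cH$ followed by $\theta_B$, and $\im\theta_B=\im p_f$. \find

In this situation we say that the $H$-extension \emph{underlies} the $\cH$-extension. Every $\cH$-extension thus has an underlying $H$-extension. By a \emph{direct summand} of a coring we mean the image of an idempotent bicomodule endomorphism.

\begin{thm}\label{galois}
Suppose that $S$ is bijective. The $H_{par}$-comodule algebras are the $H$-comodule algebras equipped with a support map. An $H$-extension $A\subset B$ underlies an $H_{par}$-Galois extension if and only if $\can$ is injective and its image is a direct summand of the coring $B\ot H$. This $H_{par}$-Galois structure is unique.
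\end{thm}

\dem A support map satisfies $f_{hl_1}f_{l_2}=f_{l_3}f_{hl_1S(l_2)l_4}=f_{l_1}f_{hl_2}$. By (\ref{Rrel}), there is then a unique algebra map $\eta_R$ with $\eta_R(\te_h)=f_h$. Now apply Theorem \ref{dictionary} and Lemma \ref{support}, noting that $1\ot1\in\im\can$. \find

\section{Partially cleft extensions as cleft extensions by Hopf algebroids}

\subsection{Cleaving pairs}

We begin with a variant of Definition \ref{pc} which imposes no centrality on $e$.

\begin{defi}
A \emph{cleaving pair} of an $H$-extension $A\subset B$ is a colinear pair with $\gamma(1)=\gb(1)=1$ and
\begin{enumerate}
\item[(C1)] $f_hb=b_0f_{hb_1}$ for all $b\in B$;
\item[(C2)] $\gamma(hl_1)f_{l_2}=e_{h_1}\gamma(h_2l)$;
\item[(C3)] $\gb(h_1l)e_{h_2}=f_{l_1}\gb(hl_2)$.
\end{enumerate}
\end{defi}

For a convolution idempotent $e:H\to A$, let $A\ot^eH$ be the span of the elements $ae_{h_1}\ot h_2$. It is a left $A$-submodule and a right $H$-subcomodule of $A\ot H$.

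\begin{lemma}\label{pairs}
Let $(\gamma,\gb)$ be a cleaving pair.
\begin{enumerate}
\item We have $e*\gamma=\gamma$ and $f*\gb=\gb$. The map $f$ is a support map, and the $e_h$ satisfy the relations (\ref{Lrel}).
\item The map $\can$ is injective with image $\im p_f$, and $B\cong A\ot^eH$ as a left $A$-module and right $H$-comodule. In particular, $f$ does not depend on the pair.
\end{enumerate}
\end{lemma}

\dem (1) The two identities are (C2) with $l=1$ and (C3) with $h=1$. Hence $e$ and $f$ are idempotent, and $f$ is a support map by (\ref{colin}) and (C1). By (C2) and (C3),
\[
e_{h_1}e_{h_2l}=\gamma(h_1l_1)f_{l_2}\gb(h_2l_3)=e_{h_1l}e_{h_2}.
\]

(2) Put $\chi(b\ot h)=b\gb(h_1)\ot_A\gamma(h_2)$. Then $\can\circ\chi=p_f$. Also $\chi\circ\can=\id$, because $c_0\gb(c_1)\in A$ and $c_0f_{c_1}=c$. This proves the claim about $\can$. The $A$-linear colinear map $A\ot H\to B$, $a\ot h\mapsto a\gamma(h)$, has the section $b\mapsto b_0\gb(b_1)\ot b_2$, and the resulting idempotent on $A\ot H$ is $a\ot h\mapsto ae_{h_1}\ot h_2$. The last assertion follows from Lemma \ref{support}. \find

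\begin{lemma}\label{auto}
Let $\gamma:H\to B$ be colinear and $\gb:H\to B$ linear. If $e(H)\subseteq A$, $f$ satisfies \textup{(F2)} and $f*\gb=\gb$, then the pair is colinear.
\end{lemma}

\dem In $\Hom_k(H,B\ot H)$, put $\Gamma=\rho\circ\gamma$, $X=\rho\circ\gb$ and $Y(h)=\gb(h_2)\ot S(h_1)$. The hypotheses give $\Gamma*X=e\ot1=\Gamma*Y$ and $X*\Gamma=\rho\circ f=Y*\Gamma$. Since $\gb*e=f*\gb=\gb$, we get
\[
X=X*\Gamma*X=X*\Gamma*Y=Y*\Gamma*Y=Y .
\]
\find

\begin{prop}\label{criterion}
Let $B$ be an $\cH$-comodule algebra with coinvariants $A$, and let $\eta_L:L\to A$ be an algebra map. Then $A\subset B$ is $\cH$-cleft with respect to $\eta_L$ if and only if the underlying $H$-extension has a cleaving pair with $e_h=\eta_L(\ve_h)$ and $f_h=\eta_R(\te_h)$. In this case one can arrange that $j(1)=1$.
\end{prop}

\dem Let $j,\jb$ be as in Definition \ref{bbcleft}. The element $w=j(1)$ is coinvariant and has inverse $\jb(1)$, so it is a unit of $A$. As $A$ commutes with $\eta_R(R)$, we may replace $j,\jb$ by $j(\cdot)w^{-1}$ and $w\jb(\cdot)$. Hence we may assume that $j(1)=\jb(1)=1$.

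Put $\gamma(h)=j([h])$ and $\gb(h)=\jb([h])$. The convolution identities give $e_h=\eta_L(\ve_h)$ and $f_h=\eta_R(\te_h)$. By Theorem \ref{dictionary}, $\gamma$ is colinear and $f$ is a support map, so (C1) holds. Applying $j$ to the second equality of (\ref{four}) gives (C2), and applying $\jb$ to the last one gives (C3). In particular $f*\gb=\gb$, so the pair is colinear by Lemma \ref{auto}.

Conversely, given such a cleaving pair, define
\[
j(x)=\eta_L(\pi_L(x_0))\,\gamma(x_1),\qquad \jb(x)=\eta_R(\pi_R(x_0))\,\gb(x_1).
\]
By Lemma \ref{pairs}, $j([h])=\gamma(h)$ and $\jb([h])=\gb(h)$. Since $L=t_R(R)$ is coinvariant,
\[
j(ux)=\eta_L(u)j(x),\qquad \jb(xt_R(r))=\eta_R(r)\jb(x).
\]
In particular, $j$ is $H$-colinear. As $\cH=L[H]=[H]t_R(R)$, the two other linearity conditions need only be checked for $x\in[H]$ and for the generators of $R$ and $L$. By (\ref{four}), (C2) and (C3),
\begin{gather*}
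j([hl_1]\te_{l_2})=e_{h_1}\gamma(h_2l)=j([hl_1])f_{l_2},\\
\jb(t_L(\ve_{h_2})[h_1l])=f_{l_1}\gb(hl_2)=\jb([h_1l])e_{h_2}.
\end{gather*}
The tensors $hl_1\ot l_2$ span $H\ot H$. Likewise, the span of the tensors $\ve_{h_2}\ot h_1l$ contains every $\ve_h\ot l$. For $H_{par}$ this is because $h\ot l=h_3\ot h_2S^{-1}(h_1)l$, and for $\sm{E}$ it is because $\ve_{h_2}\ot h_1l=\ve_{h_1}\ot h_2l$. So all the linearity conditions hold, and $j$ is $\cH$-colinear by Theorem \ref{dictionary}. Finally, for $x=u[h]$ and $y=[h]r$,
\[
j(x^{(1)})\jb(x^{(2)})=\eta_L(u)e_h=\eta_L(\pi_L(x)),\qquad \jb(y_{(1)})j(y_{(2)})=f_h\eta_R(r)=\eta_R(\pi_R(y)).
\]
\find

\begin{thm}\label{hparcleft}
Suppose that $S$ is bijective. An $H$-extension underlies an $H_{par}$-cleft extension if and only if it has a cleaving pair. The $H_{par}$-comodule algebra structure in question is unique.
\end{thm}

\dem Necessity is part of Proposition \ref{criterion}. Given a cleaving pair, the support map $f$ makes $B$ an $H_{par}$-comodule algebra by Theorem \ref{galois}. By Lemma \ref{pairs}(1), $\ve_h\mapsto e_h$ defines an algebra map $\eta_L$. So Proposition \ref{criterion} applies. Uniqueness holds because $f$ does not depend on the pair. \find

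\subsection{The main theorem}

The next lemma locates Definition \ref{pc} among cleaving pairs. It also shows that axioms (v), (vi) and the second half of (iii) follow from the others.

\begin{lemma}\label{central}
Let $(\gamma,\gb)$ satisfy \textup{(i), (ii), (iv)} and \textup{(vii)}, and let $e\circ\mu$ be central in $\Hom_k(H\ot H,A)$. Then $f=e\circ S$, all of \textup{(i)--(vii)} hold, and the pair is a cleaving pair. Consequently, an $H$-extension is partially cleft if and only if it has a cleaving pair with $e\circ\mu$ central.
\end{lemma}

\dem By Lemma \ref{cocenter}, $e$ has values in $Z(A)$ and $(\star)$ applies to its subscripts. By (vii),
\[
\gamma(h)f_l=\gamma(hS(l_1)l_2)f_{l_3}=e_{h_1S(l_2)}\gamma(h_2S(l_1)l_3)=e_{h_1S(l)}\gamma(h_2).
\]
Taking $h=1$ gives $f=e\circ S$, which completes (iii). Replacing $l$ by $S(l)$ then gives (v). By (iv) and (\ref{colin}) we have $\gb(1)=1$ and $B=A\gamma(H)$. Hence (v) and $(\star)$ yield
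\begin{equation}\label{twist}
b\,e_l=e_{b_1l}\,b_0\qquad(b\in B).
\end{equation}
Three applications of (\ref{twist}) give (vi), (C1) and (C3):
\begin{gather*}
\gb(l)f_h=e_{S(l_1)S(h)}\gb(l_2)=f_{hl_1}\gb(l_2),\qquad b_0f_{hb_1}=e_{b_1S(b_2)S(h)}b_0=f_hb,\\
\gb(h_1l)e_{h_2}=e_{S(l_1)S(h_1)h_3}\gb(h_2l_2)=f_{l_1}\gb(hl_2).
\end{gather*}
Condition (C2) is (vii). For the last assertion, every cleaving pair satisfies (i), (ii), (iv) and (vii). \find

\begin{thm}\label{main}
Let $H$ be any Hopf algebra and $A\subset B$ any $H$-extension. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $A\subset B$ is partially cleft.
\item $A\subset B$ underlies an $\cH_H$-cleft extension.
\item $A\subset B$ underlies an $\sm{E}$-cleft extension, for some cocentral base $E$.
\item There is a convolution idempotent $e:H\to A$, with $e_{1_H}=1$ and $e\circ\mu$ central in $\Hom_k(H\ot H,A)$, such that $\can$ is injective with image $\im p_{e\circ S}$ and $B\cong A\ot^eH$ as a left $A$-module and right $H$-comodule.
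\end{enumerate}
When they hold, the map $e$ and the $\cH_H$-comodule algebra structure in \textup{(b)} are unique. In \textup{(c)} one may take for $E$ the central subalgebra $E(A)$ of $A$ generated by the $e_h$, with the partial action $h\cdot r=\gamma(h_1)r\gb(h_2)$.
\end{thm}

\dem (a)$\Rightarrow$(b). By Lemma \ref{central}, we have a cleaving pair with $f=e\circ S$. By Lemma \ref{cocenter} and Example \ref{univ}, there is an algebra map $\eta:E_H\to Z(A)$ with $\eta(\ve_h)=e_h$. It sends $\te_h=\ve_{S(h)}$ to $f_h$. Apply Theorem \ref{dictionary} and Proposition \ref{criterion} with $\eta_L=\eta_R=\eta$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). Proposition \ref{criterion} gives a cleaving pair with $e_h=\eta_L(\ve_h)$, so $e(J)=0$. With $j(1)=1$, we have $\eta_L(r)=j(r)=\eta_R(r)$ for $r\in E$. Since $\eta_R(E)$ commutes with $A$, it follows that $e(H)\subseteq Z(A)$. Now use Lemmas \ref{cocenter} and \ref{central}.

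(a)$\Rightarrow$(d) follows from Lemmas \ref{central} and \ref{pairs}.

(d)$\Rightarrow$(a). The construction of the pair adapts that of Doi and Takeuchi \cite{DT}. Put $f=e\circ S$. By $(\star)$, it satisfies (F1) and (F2), and $f\circ S=e$. Let $\phi:A\ot^eH\to B$ be the given isomorphism, and define
\[
\gamma(h)=\phi(e_{h_1}\ot h_2),\qquad \psi=(\id\ot\epsilon)\circ\phi^{-1}:B\to A .
\]
Then $\gamma$ is colinear, $\psi$ is left $A$-linear and $\psi\circ\gamma=e$. Checking on the spanning elements $a\gamma(h)$, we find
\begin{equation}\label{nb}
\psi(b_0)\gamma(b_1)=b=e_{b_1}b_0 .
\end{equation}

Let $\tau(h)=\tau'(h)\ot_A\tau''(h)$ be the preimage of $f_{h_1}\ot h_2$ under $\can$. Because $\can$ is injective, $\tau$ is colinear for the coaction on the second factor, and $f_{h_1}\tau(h_2)=\tau(h)$. Because $p_f$ fixes $\can(1\ot b)$, we have $b_0f_{b_1}=b$ and $b_0\tau(b_1)=1\ot_Ab$. Put $\gb(h)=\tau'(h)\psi(\tau''(h))$. Then $f*\gb=\gb$ and $b_0\gb(b_1)=\psi(b)$, so $\gamma*\gb=e$. By (\ref{nb}) and the colinearity of $\tau$,
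\[
(\gb*\gamma)(h)=\tau'(h)\tau''(h)=f_h .
\]
By Lemma \ref{auto}, the pair is colinear. The element $w=\gamma(1)$ is a unit of $A$ with inverse $\gb(1)$. Passing to $\gamma(\cdot)w^{-1}$ and $w\gb(\cdot)$ changes neither $e$ nor $f$, so we may assume (i).

By Lemma \ref{central}, only (vii) remains. The element $b=\gamma(hl_1)\gb(l_2)$ has $\rho(b)=\gamma(h_1l_1)\gb(l_2)\ot h_2$. So the second equality of (\ref{nb}) and $(\star)$ give $b=e_{h_1}\gamma(h_2l_1)\gb(l_2)$, and hence
\[
\gamma(hl_1)f_{l_2}=e_{h_1}\gamma(h_2l_1)f_{l_2}.
\]
On the other hand, $\im\can$ is a right $B$-submodule, so $p_f$ fixes $f_{m_1}c_0\ot m_2c_1$ for $c\in B$. Applying $\id\ot\epsilon$ gives $f_mc=f_{m_1}c_0f_{m_2c_1}$. For $m\ot c=S(h_1)\ot\gamma(h_2l)$ this becomes
\[
e_{h_1}\gamma(h_2l)=e_{h_2}\gamma(h_3l_1)f_{S(h_1)h_4l_2}=e_{h_1}\gamma(h_2l_1)f_{l_2}.
\]
The last two displays prove (vii).

In (a), (b) and (d), the map $f$ belongs to a cleaving pair, so it is determined by the $H$-extension by Lemma \ref{pairs}. It determines $e=f\circ S$ and $\eta_R$, and hence $\rho_R$.

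Finally, let $r=\ve_{l^1}\cdots\ve_{l^n}\in E_H$. By (\ref{comm}), $h\cdot r=[h_1]r[S(h_2)]=\ve_{h_1l^1}\cdots\ve_{h_nl^n}\ve_{h_{n+1}}$. Comparison with (v) gives $\eta(h\cdot r)=\gamma(h_1)\eta(r)\gb(h_2)$. So the partial action descends to the quotient $E(A)=\eta(E_H)$, which is therefore a cocentral base. The proof of (a)$\Rightarrow$(b) applies to it, with $\eta$ replaced by the inclusion. \find

\begin{cor}\label{crossed}
For every symmetric twisted partial action of a Hopf algebra $H$ on an algebra $A$, the algebra $\sm{E(A)}$ is a Hopf algebroid over $E(A)$, and $A\subset\underline{A\#_\omega H}$ is cleft and Galois over it. Conversely, every cleft extension by a Hopf algebroid of Theorem \ref{algebroid} is isomorphic to such a partial crossed product.
\end{cor}

\dem Combine Theorems \ref{main} and \ref{dictionary} with the result of \cite{ABDP1} recalled after Definition \ref{pc}. \find

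\begin{rmk}
The case of Corollary \ref{crossed} with $H$ cocommutative and coefficient algebra $\widetilde A$ gives \cite[Theorem 6.6]{BMT}. The case $e=\epsilon$ of (a)$\Leftrightarrow$(d) is the theorem of Doi and Takeuchi.
\end{rmk}

\section{Consequences and examples}

Over an algebraically closed field, the base of $\cH_H$ depends only on a group. The use of the coradical to detect partiality is in the spirit of \cite{FHN}.

\begin{thm}\label{group}
Let $k$ be algebraically closed, and let $G$ be the group of group-like elements of the cocenter $C$. There is a decomposition $H=\bigoplus_{g\in G}H_g$ into nonzero subcoalgebras, with $H_gH_{g'}\subseteq H_{gg'}$, and the following hold.
\begin{enumerate}
\item $E_H$ is the commutative algebra freely generated by idempotents $1_g$, for $1\neq g\in G$. With $1_1=1$, we have $\ve_h=\epsilon(h)1_g$ for $h\in H_g$.
\item Every partially cleft $H$-extension is cleft if and only if $G$ is trivial.
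\end{enumerate}
\end{thm}

\dem The cocommutative Hopf algebra $C$ is pointed. It is the direct sum of its irreducible components $C_g$, and $C_gC_{g'}\subseteq C_{gg'}$ \cite[Section 5.6]{Mont}. So the map $C\to kG$ sending $c\in C_g$ to $\epsilon(c)g$ is a Hopf algebra surjection. Let $q':H\to kG$ be its composite with $q$, and put
\[
H_g=\{h\in H\mid h_1\ot q'(h_2)=h\ot g\}.
\]
This is an algebra grading with nonzero components, and they are subcoalgebras by $(\star)$.

(1) Let $Z$ be commutative and $e\in\Hom_k(C_g,Z)$ idempotent. Then $d=e-e_g\epsilon$ is a difference of commuting idempotents, so $d^3=d$. As $d$ vanishes on the coradical $kg$, the power $d^{n+1}$ vanishes on the $n$-th term of the coradical filtration. Hence $d=0$. Therefore the maps $e$ of Example \ref{univ} correspond to arbitrary families of idempotents $(e_g)_{g\neq1}$ in $Z$.

(2) If $G$ is trivial, then $e=f=\epsilon$ for each partially cleft extension, so $\gamma$ is convolution invertible. Otherwise, consider $E_H\subset\cH_H$. It is $\cH_H$-cleft with $j=\id$ and $\jb=\cS$, so it is partially cleft with $e_h=\ve_h$. By (1), $e\neq\epsilon$. By the uniqueness of $e$, the extension is not $H$-cleft. \find

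In particular, over such a field, partially cleft means cleft whenever $H$ is indecomposable as a coalgebra. For Sweedler's four-dimensional Hopf algebra this was found in \cite{ABDP2}.

The next two examples show that Theorem \ref{hparcleft} reaches beyond partially cleft extensions.

\begin{exmp}\label{smash}{\bf (Symmetric partial actions)}
Let $S$ be bijective and let $B=\sm{A}$ for any symmetric partial action. The elements $\gamma(h)=1\#h$ satisfy (\ref{pr}) by \cite[Section 3]{ABV}. With $\gb=\gamma\circ S$ we get a colinear pair, for which (C2) and (C3) follow from (\ref{four}) and (\ref{anti}). For $a\in A$, symmetry gives
\[
f_ha=(S(h_2)\cdot(h_3\cdot a))\gamma(S(h_1))\gamma(h_4)=a\,(S(h_2)\cdot1)\gamma(S(h_1))\gamma(h_3)=af_h .
\]
Together with (\ref{comm}), this proves (C1). So $A\subset\sm{A}$ is $H_{par}$-cleft, whether or not the elements $h\cdot1$ are central.
\end{exmp}

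\begin{exmp}{\bf (Homogeneous spaces)}
Let $H=k^\Gamma$ be the algebra of functions on a finite group $\Gamma$, and let $N$ be a subgroup whose order is invertible in $k$. The functional $\lambda(h)=|N|^{-1}\sum_{n\in N}h(n)$ defines a symmetric partial action on $k$. Its smash product is the algebra $B\subseteq H$ of functions on $N\backslash\Gamma$. By Example \ref{smash}, $k\subset B$ is $H_{par}$-cleft, and $\epsilon\circ f=\lambda$.

Suppose that it is partially cleft. Since $f$ is independent of the pair, Lemma \ref{central} gives $f(J)=0$, so $\lambda(J)=0$. Then $\lambda\circ\mu=|N|^{-1}\sum_nn\ot n$ is central in $k\Gamma\ot k\Gamma$, which forces $N\subseteq Z(\Gamma)$. So each noncentral $N$ gives an $H_{par}$-cleft extension that is not partially cleft.
\end{exmp}

The basic source of partially cleft extensions in \cite{ABDP1} is restriction: one takes a cleft extension $A'\subset B'$ and a central idempotent $p$ of $A'$, and forms $pB'p$. One might hope to reduce Theorem \ref{main} to the classical theory in this way. The following example rules this out.

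\begin{exmp}\label{corner}{\bf (An extension which is not a restriction)}
Let $k=\mathbb C$, let $\Gamma$ be the quaternion group, with center $N=\{\pm1\}$, and let $V$ be its simple module of dimension two. Put $H=k^\Gamma$ and $B=\End(V)$, with $\Gamma$ acting by conjugation. Then $A=k$. Each of the four characters of $\Gamma/N$ occurs once in $B$, on a line spanned by an invertible matrix. Hence $B\cong k^{\Gamma/N}$ as a comodule, and $\can$ is injective with image $B\ot k^{\Gamma/N}$. This is condition (d) of Theorem \ref{main} for $e_h=\frac12(h(1)+h(-1))$, so $k\subset B$ is partially cleft.

Suppose that $B\cong pB'p$ as comodule algebras, with $B'$ and $p$ as above. Then $pA'=kp$. The normal basis of $B'$ shows that $pB'$ is the regular representation of $\Gamma$, so $W=(V\ot pB')^\Gamma$ has dimension two. The algebra
\[
(\End(V)\ot B)^\Gamma=\End_\Gamma(V\ot V)\cong k^4
\]
acts faithfully on $V\ot pB'$ by equivariant right $B'$-linear maps. A relative Hopf module over a cleft extension is generated by its coinvariants, since $v=(v_0\gamma^{-1}(v_1))\gamma(v_2)$ for a cleaving map $\gamma$. So $k^4$ acts faithfully on $W$, which is impossible.
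\end{exmp}

\section{Partial cohomology as cohomology of a Hopf algebroid}

In this section $H$ is cocommutative and acts partially on a commutative algebra $A$. Put $E=E(A)$ and $\cH=\sm{E}$.

We recall the complex of \cite[Section 3]{BMT}. Let $\mathbf e_n(h^1,\dots,h^n)=h^1\cdot(\cdots(h^n\cdot1_A))$ and $\mathbf e_0=1_A$. The group $C^n_{par}(H,A)$ consists of the units of the algebra $I^n=\mathbf e_n*\Hom_k(H^{\ot n},A)$. The coboundary of $\varphi$ is the convolution product of the maps $\partial^i(\varphi^{(-1)^i})$, for $0\le i\le n+1$. Here $\partial^0\varphi(h^1,\dots,h^{n+1})=h^1\cdot\varphi(h^2,\dots,h^{n+1})$, the operator $\partial^i$ multiplies the arguments $h^i$ and $h^{i+1}$ for $1\le i\le n$, and $\partial^{n+1}\varphi=\varphi\ot\epsilon$.

Sweedler's complex \cite{Swe} has a direct analogue for $\cH$, in which no idempotents appear. The algebra $A$ is a left $\cH$-module by $r[h]\triangleright a=r(h\cdot a)$. Let $\cH^{(n)}$ be the $n$-th tensor power of $\cH$ over $E$, balanced by $xr\ot y=x\ot ry$, with $\cH^{(0)}=E$. It is a cocommutative coalgebra over $E$, which acts on the first factor from the left. The coproduct is $\Delta_L$ applied factorwise, well defined by (HA1), and the counit is $x^1\ot\dots\ot x^n\mapsto\pi_L(x^1\cdots x^n)$. For $F\in\Hom_E(\cH^{(n)},A)$, put
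\[
d^iF(x^1,\dots,x^{n+1})=\begin{cases}
x^1\triangleright F(x^2,\dots,x^{n+1}), & i=0,\\
F(x^1,\dots,x^ix^{i+1},\dots,x^{n+1}), & 1\le i\le n,\\
F(x^1,\dots,x^n\pi_L(x^{n+1})), & i=n+1.
\end{cases}
\]
For $n=0$, the last line means $F(\pi_L(x^1))$. Let $C^n(\cH,A)$ be the group of units of the convolution algebra $\Hom_E(\cH^{(n)},A)$, with coboundary $F\mapsto\prod_id^i(F^{(-1)^i})$.

\begin{thm}\label{cohomology}
The map $F\mapsto\varphi_F$, where $\varphi_F(h^1,\dots,h^n)=F([h^1],\dots,[h^n])$, is an isomorphism of complexes $C^\bullet(\cH,A)\cong C^\bullet_{par}(H,A)$. Hence $H^n(\cH,A)\cong H^n_{par}(H,A)$ for all $n\geq0$.
\end{thm}

\dem By (\ref{leftrel}), the tensors $[h^1]\ot\dots\ot[h^n]$ span $\cH^{(n)}$ over $E$. Their coproducts are induced by that of $H^{\ot n}$, and their counits are the values of $\mathbf e_n$. So $F\mapsto\varphi_F$ is an injective unital algebra map $\Hom_E(\cH^{(n)},A)\to I^n$. Given $\varphi\in I^n$, put
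\[
F(x^1,\dots,x^n)=\pi_L(x^1_0\cdots x^n_0)\,\varphi(x^1_1,\dots,x^n_1).
\]
This is balanced and $E$-linear because $E$ is coinvariant, and $\varphi_F=\mathbf e_n*\varphi=\varphi$. So the map is an isomorphism of algebras, and hence of their groups of units.

Clearly $\varphi_{d^0F}=\partial^0\varphi_F$, which therefore lies in $I^{n+1}$. For $1\le i\le n+1$, the displayed formula, the multiplicativity of $\rho$ and (HA2) give $\varphi_{d^iF}=\mathbf e_{n+1}*\partial^i\varphi_F$. In the alternating product, the factor $\partial^0\varphi_F$ absorbs the idempotents $\mathbf e_{n+1}$. Thus the coboundaries correspond. \find

\section{Conclusions and outlook}

\begin{itemize}
\item[-] Theorem \ref{main} holds for every Hopf algebra. Theorems \ref{galois} and \ref{hparcleft} assume a bijective antipode, as does the Hopf algebroid structure of $H_{par}$. Support maps and cleaving pairs make sense without this assumption, and we have not determined what they describe in that case.
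\item[-] In view of Example \ref{corner}, it would be useful to know for which Hopf algebras every partially cleft extension is a restriction of a cleft one.
\item[-] The obstruction theory in degree three proposed in \cite{BMT} is not treated here. By Theorems \ref{main} and \ref{cohomology}, it can be posed entirely in terms of the Hopf algebroids $\sm{E}$.
\end{itemize}

\end{document}
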